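# A short proof that the Lawrence–Krammer representation is unitary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Budney proved that the Lawrence–Krammer representation preserves a non-singular sesquilinear form. We give a one-page proof from the defining matrices. After $n$ redundant coordinates are added, each braid generator splits into blocks of size at most three and is self-adjoint for a weighted sum of squares. Twisting that bilinear form by the half twist and a reflection gives the invariant form. Song's theorem on reversing braids is obtained along the way.

## 1. Statement and earlier work

Let $n\ge2$, $N=\binom n2$ and $\Lambda=\mathbf Z[t^{\pm1},q^{\pm1}]$. A bar denotes the involution $t\mapsto t^{-1}$, $q\mapsto q^{-1}$, and $M^*=\overline M^{\,T}$. As in [So], *non-singular* means having non-zero determinant.

Let $L$ be the free $\Lambda$-module with basis $X_{ij}=X_{ji}$, where $1\le i<j\le n$. Put
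$$\varepsilon_{ik}=t\quad(i<k),\qquad \varepsilon_{ik}=-1\quad(i>k).$$
The Lawrence–Krammer representation [La, Kr, Bi] is the right action of the braid group $B_n$ on $L$ given, for distinct $k,l\notin\{m,m+1\}$, by
$$
\begin{aligned}
X_{kl}\,\sigma_m&=X_{kl},\\
X_{m,m+1}\,\sigma_m&=-tq^2X_{m,m+1},\\
X_{m+1,k}\,\sigma_m&=X_{mk},\\
X_{mk}\,\sigma_m&=(1-q)X_{mk}+qX_{m+1,k}+q(1-q)\varepsilon_{mk}X_{m,m+1}.
\end{aligned}\tag{1}
$$
This is formula (1) of [So], written with unordered indices. We regard elements of $L$ as row vectors, so that $x\beta=x\mathcal K(\beta)$. Let $\beta\mapsto\beta^{\rm rev}$ be the anti-automorphism of $B_n$ that fixes each $\sigma_m$.

**Theorem** (Song [So, Theorems 1 and 2]). *There are non-singular $N\times N$ matrices $J$ and $G$ over $\Lambda$ such that, for every $\beta\in B_n$,*

(a) $\mathcal K(\beta)\,J\,\mathcal K(\beta)^*=J$,

(b) $\mathcal K(\beta^{\rm rev})\,G=G\,\mathcal K(\beta)^T$.

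Part (a) is the unitarity theorem. It is the analogue of Squier's theorem for the Burau representation [Sq].

### Known proofs

*Algebraic.* Song builds "dual forks" from a rank-one operator, which comes from a cubic relation. He tabulates their products with the basis vectors in eight cases and computes the braid action on them in six cases. This gives (a). He deduces (b) from (a) using a further six-case lemma.

*Topological.* The invariant form is an intersection form on a cover of a configuration space. This was sketched by Song and carried out by Budney [Bu]. Invariance is then automatic. However, one must identify (1) with the action on homology [Bi, Theorem 4.1], and one must prove non-degeneracy on a manifold with boundary. Budney does both using Morse theory on manifolds with corners. He also proves that the form is definite for suitable complex parameters.

*From general theories.* Marin [Ma] obtains unitarity from Drinfeld associators. Negami [Ne] constructs invariant Hermitian forms for the Katz–Long–Moody construction.

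### What is new

The contribution is the proof. We prove (b) first, by writing $G$ as an explicit sum of squares, and deduce (a) in one line. The result is
$$J=\mathcal K(\Delta)\,G\,P,$$
where $P$ is a permutation matrix and
$$\Delta=(\sigma_1\cdots\sigma_{n-1})(\sigma_1\cdots\sigma_{n-2})\cdots\sigma_1$$
is the half twist. No entry of $J$ has to be computed, and no homology, irreducibility, cubic relation or auxiliary algebra is used. Besides the definition (1), the only input is the classical identity [Ga]
$$\sigma_m\Delta=\Delta\sigma_{n-m}.\tag{2}$$

The ingredients have the following antecedents, none of which is used as a cited result.

- With other normalizations, the extra coordinates and the blocks in Lemma 1 occur in Budney's cellular chains [Bu, Proposition 1] and in the quantum $\mathfrak{sl}_2$ model of Jackson and Kerler [JK].
- The sum of squares is modelled on the product of Shapovalov forms in the quantum model. Twisting a product form by the braiding is a device of Kirillov and Wenzl [Ki, We].
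- Lemma 2 is a reformulation of [So, Lemma 4].

Section 2 is the whole proof. Section 3 is a supplement. It recovers Song's explicit table, the Hermitian symmetry, the determinant and Budney's definiteness.

## 2. The proof

For $x=\sum_{i<j}x_{ij}X_{ij}\in L$, put $x_{ji}=x_{ij}$ and define $n$ extra coordinates
$$x_{ii}=\sum_{k\ne i}\varepsilon_{ik}\,x_{ik}.$$
Let $\alpha=(1-t)(1+qt)$, and define a symmetric bilinear form on $L$ by
$$
g(x,y)=\alpha\sum_{i<j}q^{-i-j}x_{ij}y_{ij}+(1-q)\sum_i q^{-2i}x_{ii}y_{ii}.\tag{3}
$$
Let $G$ be its matrix in the basis $X_{ij}$. At $q=1$ we have $G=(1-t^2)I$, so $G$ is non-singular.

**Lemma 1.** $g(x\sigma_m,y)=g(x,y\sigma_m)$.

*Proof.* Primes denote coordinates of $x\sigma_m$, and $k,l$ denote indices outside $\{m,m+1\}$. By (1),
$$x'_{mk}=(1-q)x_{mk}+x_{m+1,k},\qquad x'_{m+1,k}=q\,x_{mk}.\tag{4}$$
Also $x'_{kl}=x_{kl}$. This holds even for $k=l$, because (4) preserves $x_{mk}+x_{m+1,k}$ and $\varepsilon_{km}=\varepsilon_{k,m+1}$.

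Three coordinates remain: $(a,b,c)=(x_{mm},\,x_{m,m+1},\,x_{m+1,m+1})$. By definition,
$$\sum_k\varepsilon_{mk}x_{mk}=a-tb,\qquad \sum_k\varepsilon_{mk}x_{m+1,k}=c+b.$$
Read $b'$ from (1). Then multiply the equations (4) by $\varepsilon_{mk}$ and sum over $k$. This gives
$$
\begin{aligned}
b'&=-tq^2b+q(1-q)(a-tb),\\
a'-tb'&=(1-q)(a-tb)+(c+b),\\
c'+b'&=q(a-tb).
\end{aligned}
$$
Hence
$$a'=(1-q)(1+qt)a+\alpha b+c,\qquad b'=q(1-q)a-qtb,\qquad c'=q^2a.\tag{5}$$

Substitute (4) and (5) into (3). The pair $(x_{mk},x_{m+1,k})$ and the triple $(a,b,c)$ contribute to $g(x\sigma_m,y)$ the bilinear forms with matrices
$$
\alpha q^{-m-k}\begin{pmatrix}1-q&1\\1&0\end{pmatrix},
\qquad
q^{-2m}\begin{pmatrix}(1-q)^2(1+qt)&\alpha(1-q)&1-q\\ \alpha(1-q)&-\alpha t&0\\ 1-q&0&0\end{pmatrix}.
$$
Both are symmetric, and all other coordinates are fixed. So $g(x\sigma_m,y)$ is symmetric in $x$ and $y$. ∎

Let $x\mapsto x^\sharp$ be the conjugate-linear map of $L$ with $X_{ij}^\sharp=X_{n+1-i,\,n+1-j}$. Thus $x^\sharp=\bar xP$ for a symmetric permutation matrix $P$.

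**Lemma 2.** $(x\sigma_m)^\sharp\,\sigma_{n-m}=x^\sharp$.

*Proof.* It suffices to check the basis vectors in (1). Put $p=n-m$ and $r=n+1-k$, so that the reflection sends $m,\ m+1,\ k$ to $p+1,\ p,\ r$.

The case $X_{kl}$ is trivial. The case $X_{m,m+1}$ says that $\overline{(-tq^2)}(-tq^2)=1$. The case $X_{m+1,k}$ says that $X_{p+1,r}\sigma_p=X_{pr}$. Finally, $\varepsilon_{pr}=-t\,\overline{\varepsilon_{mk}}$, so
$$
\begin{aligned}
(X_{mk}\sigma_m)^\sharp\sigma_p
&=\bigl[(1-q^{-1})X_{p+1,r}+q^{-1}X_{pr}+q^{-1}(1-q^{-1})\,\overline{\varepsilon_{mk}}\,X_{p,p+1}\bigr]\sigma_p\\
&=X_{p+1,r}+(1-q)(\varepsilon_{pr}+t\,\overline{\varepsilon_{mk}})X_{p,p+1}=X_{mk}^\sharp.\qquad∎
\end{aligned}
$$

**Proof of the Theorem.** Lemma 1 says that $\mathcal K(\sigma_m)G=G\,\mathcal K(\sigma_m)^T$. The same then holds for $\sigma_m^{-1}$, and (b) follows letter by letter.

For (a), put $H(x,y)=g(x\Delta,\,y^\sharp)$. By (2), Lemma 1 and Lemma 2, in that order,
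$$
H(x\sigma_m,y\sigma_m)=g\bigl(x\Delta\sigma_{n-m},\,(y\sigma_m)^\sharp\bigr)=g\bigl(x\Delta,\,(y\sigma_m)^\sharp\sigma_{n-m}\bigr)=H(x,y).
$$
So $H$ is $B_n$-invariant. Now $H(x,y)=xJ\bar y^{\,T}$ with $J=\mathcal K(\Delta)GP$, a product of non-singular matrices over $\Lambda$. Invariance of $H$ is exactly (a). ∎

## 3. Supplement: properties of the form

### Entries and Hermitian symmetry

Normalize the form by $\langle x,y\rangle=qt^{-2}H(x,y)$, and put $h=(q-t^{-1})(q^{-1}+qt)$.

**Proposition 3.** *Let $i<j$ and $k<l$, with $(i,j)\le(k,l)$ lexicographically. Then*
$$
\langle X_{kl},X_{ij}\rangle=
\begin{cases}
h& (i,j)=(k,l),\\
-tq(1-q)& i=k<j<l\ \text{ or }\ i<k<j=l,\\
q^{-1}(1-q)& j=k,\\
(1-q)^2(q^{-1}+t)& i<k<j<l,\\
0& j<k\ \text{ or }\ i<k<l<j.
\end{cases}
$$
*The other entries follow from $\langle x,y\rangle=-q\,\overline{\langle y,x\rangle}$. In particular, $(1-q^{-1})\langle\ ,\ \rangle$ is Hermitian. Every invariant sesquilinear form is a $\mathbf Q(t,q)$-multiple of $\langle\ ,\ \rangle$.*

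Thus $qt^{-2}J$ is exactly the matrix of [So, Lemma 1].

*Proof.* Apply $\Delta^{\rm rev}=\sigma_1(\sigma_2\sigma_1)\cdots(\sigma_{n-1}\cdots\sigma_1)$ to $X_{12}^\sharp=X_{n-1,n}$. The factors before the last bracket take it to $X_{1n}$, and the last bracket takes $X_{1n}$ to $-tq^2X_{12}$. By Lemma 1,
$$
\langle x,X_{12}\rangle=-t^{-1}q^3g(x,X_{12})=-t^{-1}\alpha\,x_{12}-q(1-q)x_{11}+t^{-1}q^{-1}(1-q)x_{22}.
$$
This gives the table for $(i,j)=(1,2)$.

If $m\notin\{i,j,k,l\}$, then applying $\sigma_m$ to $X_{kl}$ and $X_{ij}$ only replaces the index $m+1$ by $m$. So each entry depends only on the relative order of its indices, and we may assume that these fill an initial segment of $\{1,\dots,n\}$. Three entries remain. Applying $\sigma_2$, $\sigma_2$ and $\sigma_3$ respectively gives
$$
\begin{aligned}
\langle X_{23},X_{13}\rangle&=\langle -tq^2X_{23},\,X_{12}\rangle=-tq(1-q),\\
\langle X_{24},X_{13}\rangle&=\langle(1-q)X_{24}+qX_{34}+tq(1-q)X_{23},\,X_{12}\rangle=(1-q)^2(q^{-1}+t),\\
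\langle X_{23},X_{14}\rangle&=\langle(1-q)X_{23}+qX_{24}-q(1-q)X_{34},\,X_{13}\rangle\\
&=(1-q)^2\bigl(-tq+(1+qt)-1\bigr)=0.
\end{aligned}
$$

Next let $F$ be an invariant sesquilinear form with $F(X_{12},X_{12})=0$. The functional $f=F(\,\cdot\,,X_{12})$ satisfies $f(x\sigma_1)=-tq^2f(x)$. It factors through $L/\Lambda X_{12}$, on which $(\sigma_1-1)(\sigma_1+q)=0$ by (1). Hence $f=0$. Every $X_{ij}$ lies in the orbit of $X_{12}$, so $F=0$.

An invariant form is therefore determined by its value at $(X_{12},X_{12})$, which proves uniqueness. The symmetry follows as well, since $-q\,\overline{\langle y,x\rangle}$ is invariant and $-q\bar h=h$. ∎

### Determinant and definiteness

Formula (3) also gives a quick evaluation of $\det G$, which equals $\det J$ up to a unit. Compare the Gram determinants of Rui and Si [RS] and the reducibility criterion of Levaillant and Wales [LW].

**Proposition 4.** *Up to a power of $q$,*
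$$\det G=(1-t)^{N-n+1}(1+qt)^{N-n}(1-q^nt^2)^{n-1}(1+q^nt).$$

*Proof.* By (3), $G=\alpha W+(1-q)EE^T$. Here $W=\operatorname{diag}(q^{-i-j})_{i<j}$, and $E$ is the $N\times n$ matrix whose row $(i,j)$ is $tq^{-i}e_i-q^{-j}e_j$. Working over $\mathbf Q(t,q)$, Sylvester's identity $\det(I+AB)=\det(I+BA)$ gives
$$\det G=\alpha^{N-n}\det W\,\det C,\qquad C=\alpha I_n+(1-q)E^TW^{-1}E.$$
The off-diagonal entries of $C$ all equal $-t(1-q)$, and
$$C_{ii}=\alpha+(1-q)\Bigl(t^2\sum_{j>i}q^{j-i}+\sum_{j<i}q^{j-i}\Bigr)=q^{1-i}(1-q^nt^2)-t(1-q).$$
So $C$ is a diagonal matrix plus a matrix of rank one, and
$$\det C=q^{-N}(1-q^nt^2)^{n-1}\bigl(1-q^nt^2-t(1-q^n)\bigr).$$
The last factor equals $(1-t)(1+q^nt)$. ∎

**Corollary 5** (compare [Bu]). *Let $t=e^{\mathrm i\theta}$ and $q=e^{\mathrm i\varphi}$, with $\theta$ and $\theta+n\varphi$ both in $(0,\pi)$. Then $h^{-1}\langle\ ,\ \rangle$ is a positive definite invariant Hermitian form on $\mathbf C^N$.*

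*Proof.* Move $\varphi$ linearly to $0$. Along this path, $e^{\mathrm i(\theta+s\varphi)}$ is non-real for all $0\le s\le n$. Hence neither $h$ nor $\det G$ vanishes. By Proposition 3, the form $h^{-1}\langle\ ,\ \rangle$ is Hermitian throughout, and its matrix at $q=1$ is the identity. The signature is constant along a path of non-singular Hermitian forms. ∎
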